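\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Diffmu}{\mathcal{D}_{\mu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of Preston's conjugate point criterion on the area-preserving diffeomorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Preston's criterion for conjugate points along a steady 2D Euler flow with a rotational cell. The integral in the criterion is the value of a Hermitian form on one complex vector field. This lets us evaluate the index form exactly, with no long-time averaging. We derive the required index inequality directly from Kelvin's conservation law, without the curvature tensor of the group. The argument also shows that the conjugate times recur with bounded gaps.
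\end{abstract}

\tableofcontents

\section{Introduction}\label{introsection}

Let $M$ be a compact oriented Riemannian surface, with or without boundary, and let $\mu$ be its area form. The skew-gradient of a function $f$ is defined by $\mu(X,\sgrad f)=df(X)$. Let $U=\sgrad f$ be a smooth steady solution of the Euler equation, tangent to $\partial M$. Its vorticity $\omega=\Delta f$ satisfies
\begin{equation}\label{steady}
dU^{\flat}=\omega\,\mu, \qquad U(\omega)=\{f,\Delta f\}=0,
\end{equation}
and its flow $\eta(t)=\exp(tU)$ is a geodesic of the kinetic energy metric on the group $\Diffmu(M)$ of area-preserving diffeomorphisms. As usual, $\eta(\tau)$ is \emph{conjugate} to $\eta(0)=\id$ if the differential of the Riemannian exponential map at $\tau U$ is not an isomorphism, and we then call $\tau$ a \emph{conjugate time}. Remark \ref{monoremark} restates this in terms of vanishing Jacobi fields.

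The earliest examples of conjugate points in $\Diffmu(M)$ are due to Misio{\l}ek, on the sphere \cite{Mis1993} and on the flat torus \cite{Mis1996}. On the torus he made the index form negative by using a fixed vector field with a slowly varying amplitude. This test, now called the M-criterion, has since been applied on ellipsoids by Tauchi and Yoneda \cite{TY}, to Kolmogorov flows in \cite{DMSY,LBP}, and to spherical harmonics by Suri \cite{Suri}. It misses the conjugate points along a rigid rotation of the round sphere. Preston \cite{Preston} recovered these, and found many others, by letting the test field drift around the closed streamlines of $U$.

To state his result, suppose $C$ is a \emph{cell}. This means a simply connected open region in the interior of $M$, with $f<0$ in $C$ and $f=0$ on $\partial C$, in which the only critical point of $f$ is a minimum $p_0$. As we recall in Section \ref{polarsection}, the flow defines polar coordinates $(r,\theta)\in(0,R)\times\mathbb{R}/2\pi\mathbb{Z}$ on $C\setminus\{p_0\}$ in which
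\begin{equation}\label{chart}
U=u(r)\,\partial_{\theta}, \qquad \mu=\varphi(r)\,dr\wedge d\theta, \qquad \omega=\omega(r),
\end{equation}
with $\varphi>0$. The metric components $g_{11}$, $g_{12}$, $g_{22}$ in these coordinates may depend on both variables. Put
$$ E(r)=\frac{1}{2\pi}\int_0^{2\pi}g_{11}(r,\theta)\,d\theta, \qquad G(r)=\frac{1}{2\pi}\int_0^{2\pi}g_{22}(r,\theta)\,d\theta. $$

\begin{theorem}[Preston {\cite[Theorem 1]{Preston}}]\label{mainthm}
Let $\alpha\in\mathbb{R}$, let $\xi\colon[0,R]\to\mathbb{R}$ satisfy $\xi(0)=\xi(R)=0$, and set $\zeta=(\alpha-u)\xi$. If
\begin{equation}\label{Idef}
I(\xi):=\int_0^R\Big(\frac{G}{\varphi}\,(\zeta')^2+\frac{E}{\varphi}\,\zeta^2-\omega'\,\zeta\,\xi\Big)\,dr<0,
\end{equation}
then $\eta(\tau)$ is conjugate to the identity for some $\tau>0$.
\end{theorem}

We ask only for the regularity that gives the hypotheses a meaning: $\xi$ is continuous at $0$ and $R$, the function $\zeta$ is locally absolutely continuous on $(0,R)$, and the three terms in \eqref{Idef} are integrable.

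The proof in \cite{Preston}, which is the only one we know of, has three stages. First the index form is written with the curvature tensor of $\Diffmu(M)$ and reduced by a series of integrations by parts. Next it is evaluated on the stream function $\sin(t/T)\,\xi(r)\cos(\theta-\alpha t)$, and the oscillating terms are removed by five limit formulas as $T\to\infty$, under the assumption $\alpha\ne0$. Finally the principle that a negative index forces a conjugate point is quoted from Riemannian geometry.

Our main observation is that the oscillating terms cancel identically if one adds the index form of the companion field built from $\sin(\theta-\alpha t)$. The two fields are the real and imaginary parts of one complex field, in which the drift is just a scalar factor $e^{-i\alpha t}$, and a Hermitian form does not see such a factor. This needs no cell and gives the following statement. Here and below, bilinear forms are extended complex-bilinearly, and $\lVert W\rVert^2=\int_M\langle W,\overline{W}\rangle\,d\mu$.

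\begin{theorem}\label{complexthm}
Let $W$ be a smooth complex divergence-free vector field tangent to $\partial M$, let $\alpha\in\mathbb{R}$, and set $Z=[U,W]-i\alpha W$. If
\begin{equation}\label{qdef}
q:=\lVert Z\rVert^2+\real\int_M\omega\,\mu(W,\overline{Z})\,d\mu<0,
\end{equation}
then every interval $[a,b]\subset(0,\infty)$ with $b-a>\pi\lVert W\rVert/\sqrt{-q}$ contains a conjugate time.
\end{theorem}

Theorem \ref{mainthm} follows because $q=2\pi I(\xi)$ when $W=\sgrad(\xi e^{i\theta})$. In particular, condition \eqref{Idef} yields infinitely many conjugate times.

We replace the first and third stages of the original proof by a single argument: we linearize Kelvin's conservation law and complete a square. The ingredients of that argument are known. The first-order form of the Jacobi equation underlies the work of Ebin, Misio{\l}ek and Preston \cite{EMP}. The completion of the square is the classical proof of the index lemma \cite{doCarmo}, a lemma that Misio{\l}ek \cite[Lemma 3]{Mis1996} carried over to $\Diffmu(\mathbb{T}^2)$. The resulting expression for the index form is derived from the curvature formula by Le Brigant, Lichtenfelz and Preston \cite[Lemma 3.1]{LLP} for finite-dimensional Lie groups, where they test it on a field rotating in a fixed plane. As for our test field, its real part is Preston's and its sine amplitude is Misio{\l}ek's. Complex fields appear in the M-criterion, without the factor $e^{-i\alpha t}$, in \cite{Suri}.

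The paper is arranged as follows. Section \ref{backgroundsection} proves the index inequality, assuming only the smoothness of the exponential map \cite{EM}. Section \ref{polarsection} recalls the polar coordinates and reduces Theorem \ref{mainthm} to compactly supported $\xi$, so that no expansion of the chart at $p_0$ is needed. Section \ref{proofsection} proves both theorems, and Section \ref{examplesection} gives two examples.

\section{Background}\label{backgroundsection}

Fix $s>2$. We work with diffeomorphisms of Sobolev class $H^s$, which are in particular $C^1$. Let $\g=T_{\id}\Diffmu(M)$ be the space of divergence-free $H^s$ fields tangent to $\partial M$. The divergence theorem gives
\begin{equation}\label{divthm}
\int_M X(h)\,d\mu=0 \qquad\text{for all } X\in\g,\ h\in C^1(M).
\end{equation}
By Ebin and Marsden \cite{EM}, $\Diffmu(M)$ is a smooth Hilbert manifold, and the geodesic $\gamma(t)=\exp(tV)$ depends smoothly on $t$ and $V\in\g$. It is the solution of Euler's equation $\frac{D}{dt}\dot\gamma=-\nabla p\circ\gamma$ with $\gamma(0)=\id$ and $\dot\gamma(0)=V$. Here $p$ is the pressure, and $\frac{D}{dt}$ is the covariant derivative in $M$ along each particle path.

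For $X,Y\in\g$ define
$$ (X,Y)_t=\int_M\langle D\eta(t)X,D\eta(t)Y\rangle\,d\mu, \qquad \Omega(X,Y)=\int_M\omega\,\mu(X,Y)\,d\mu, $$
and write $(X,Y)=(X,Y)_0$ for the $L^2$ product. The form $\Omega$ is antisymmetric. Since $\eta(t)$ preserves both $\mu$ and $\omega$, we have
\begin{equation}\label{invariance}
(X,Y)_t=\big(\eta(t)_*X,\eta(t)_*Y\big), \qquad \Omega(X,Y)=\Omega\big(\eta(t)_*X,\eta(t)_*Y\big).
\end{equation}

We pull the Jacobi fields that vanish at $t=0$ back to $\g$ by setting
$$ \Phi(t)w=\frac{\partial}{\partial\varepsilon}\Big|_{\varepsilon=0}\eta(t)^{-1}\circ\exp\big(t(U+\varepsilon w)\big)=D\eta(t)^{-1}(d\exp)_{tU}(tw). $$
As $\eta$ is $C^{\infty}$ in time and space, $\Phi(t)$ is a smooth family of bounded operators on $\g$, with $\Phi(0)=0$. A time $\tau>0$ is conjugate exactly when $\Phi(\tau)$ is not invertible.

\begin{lemma}\label{jacobilemma}
For all $w,X\in\g$, the curve $v(t)=\Phi(t)w$ satisfies
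\begin{equation}\label{jacobi}
(\dot v,X)_t+\Omega(v,X)=(w,X).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(t)=\exp(t(U+\varepsilon w))$. Euler's equation gives
$\partial_t\langle\dot\gamma,D\gamma\,X\rangle=X\big(\tfrac12\lvert\dot\gamma\rvert^2-p\circ\gamma\big)$,
so by \eqref{divthm} the integral $\int_M\langle\dot\gamma,D\gamma\,X\rangle\,d\mu$ is independent of $t$. This is Kelvin's law. Write $\gamma=\eta\circ\chi$, so that $\dot\gamma=U\circ\gamma+D\eta\,\dot\chi$, and put $\beta=\eta(t)^*U^{\flat}$. The law becomes
$$ \int_M\langle D\eta\,\dot\chi,D\gamma\,X\rangle\,d\mu+\int_M(\chi^*\beta)(X)\,d\mu=(U+\varepsilon w,X). $$
Differentiate at $\varepsilon=0$, where $\chi=\id$, $\dot\chi=0$, and $\partial_{\varepsilon}\chi=v$. The first integral contributes $(\dot v,X)_t$. The derivative of $\chi^*\beta$ is the Lie derivative $\iota_v\,d\beta+d(\beta(v))$. Its exact part contributes nothing by \eqref{divthm}, and $d\beta=\eta(t)^*(\omega\mu)=\omega\mu$ by \eqref{steady}. Hence the second integral contributes $\Omega(v,X)$.
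\end{proof}

\begin{lemma}\label{indexlemma}
Suppose $[a,b]\subset(0,\infty)$ contains no conjugate time. Then every $C^1$ curve $y\colon[a,b]\to\g$ with $y(a)=y(b)=0$ has nonnegative index form:
$$ Q(y):=\int_a^b\big[(\dot y,\dot y)_t+\Omega(y,\dot y)\big]\,dt\ge0. $$
\end{lemma}

\begin{proof}
Let $v_j=\Phi w_j$ for fixed $w_1,w_2\in\g$. Using \eqref{jacobi} once at each equality, we find
$$ \frac{d}{dt}(\dot v_1,v_2)_t=\frac{d}{dt}\big[(w_1,v_2)-\Omega(v_1,v_2)\big]=(\dot v_1,\dot v_2)_t+\Omega(v_2,\dot v_1)=(w_2,\dot v_1). $$
Since $v_1(0)=v_2(0)=0$, it follows that for all $t$
\begin{equation}\label{wronskian}
(\dot v_1,v_2)_t=(w_2,v_1).
\end{equation}

On $[a,b]$ the operators $\Phi(t)$ are invertible, so $y=\Phi c$ for a $C^1$ curve $c$ in $\g$. Then $\dot y=A+B$, where $A=\dot\Phi c$ and $B=\Phi\dot c$. At each fixed time, apply \eqref{jacobi} with $w=c$ and $X=\dot y$, and apply \eqref{wronskian} with $w_1=c$ and $w_2=\dot c$. This gives
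$$ (A,A+B)_t+\Omega(y,\dot y)=(c,\dot y), \qquad (A,B)_t=(\dot c,y). $$
Summing these equations and adding $(B,B)_t$ to both sides, we obtain
$$ (\dot y,\dot y)_t+\Omega(y,\dot y)=(B,B)_t+\frac{d}{dt}(c,y). $$
Therefore $Q(y)=\int_a^b(B,B)_t\,dt\ge0$.
\end{proof}

\begin{remark}\label{monoremark}
In two dimensions a conjugate time $\tau$ comes with a nonzero Jacobi field vanishing at $0$ and $\tau$, because $d\exp$ is Fredholm of index zero. This is \cite[Theorem 1]{EMP} for closed surfaces. The case with boundary is treated in \cite{BMP}, where the proof is written out for the half-cylinder.

On any $M$ one may instead work in the $L^2$ completion of $\g$. There \eqref{jacobi} is a linear ODE with bounded coefficients, so $\Phi$ extends, and Lemma \ref{indexlemma} and its consequences hold for the extension with the same proofs. The extension is Fredholm of index zero for $t>0$, with or without boundary \cite[Theorem 2]{EMP}, so one gets a vanishing Jacobi field of finite energy. The proofs below do not use this remark.
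\end{remark}

\section{Polar coordinates in a cell}\label{polarsection}

The coordinates of \cite{Preston} are defined as follows. The map $f\colon C\setminus\{p_0\}\to(f(p_0),0)$ is a proper submersion with connected domain. Its level sets are therefore circles, and each is a periodic orbit of $U$. Choose a smooth curve $\sigma\colon(0,R)\to C$ meeting all of them, such that $F=f\circ\sigma$ has $F'>0$. Let $2\pi/u(r)$ be the period of the orbit through $\sigma(r)$, which is smooth in $r$ by the implicit function theorem. Assign the coordinates $(r,\theta)$ to the point $\eta\big(\theta/u(r)\big)(\sigma(r))$.

Then $f=F(r)$ and $U=u(r)\,\partial_{\theta}$, and $\omega$ depends only on $r$ by \eqref{steady}. The identity $\mu(\partial_r,U)=df(\partial_r)$ shows that $\mu(\partial_r,\partial_{\theta})=F'(r)/u(r)$. This proves \eqref{chart}.

The function $u$ is bounded. Indeed, Yorke \cite{Yorke} showed that a nonconstant periodic orbit of a vector field on $\mathbb{R}^N$ with Lipschitz constant $L$ has period at least $2\pi/L$. This applies once we embed $M$ in $\mathbb{R}^N$ and extend $U$ smoothly with compact support.

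\begin{lemma}\label{cutofflemma}
If $I(\xi)<0$ for some $\xi$ as in Theorem \ref{mainthm}, then the same holds for some $\xi\in C_c^{\infty}(0,R)$.
\end{lemma}

\begin{proof}
Since $u$ is bounded, $\zeta$ tends to zero at both endpoints. Thus for $\varepsilon>0$ the set $\{\lvert\zeta\rvert\ge\varepsilon\}$ is a compact subset of $(0,R)$, and $u\ne\alpha$ on it. Define
$$ \zeta_{\varepsilon}=\zeta-\varepsilon\sgn\zeta, \qquad \xi_{\varepsilon}=\zeta_{\varepsilon}/(\alpha-u) $$
on this set, and let both vanish elsewhere. These are $H^1$ functions of compact support. Replacing $\xi$ by $\xi_{\varepsilon}$ does not increase the first two terms of \eqref{Idef}. Also $\zeta_{\varepsilon}\xi_{\varepsilon}\to\zeta\xi$ pointwise as $\varepsilon\to0$, with $\lvert\zeta_{\varepsilon}\xi_{\varepsilon}\rvert\le\lvert\zeta\xi\rvert$. By dominated convergence, $I(\xi_{\varepsilon})<0$ for small $\varepsilon$. Finally $I$ is $H^1$-continuous on functions supported in a fixed compact subinterval of $(0,R)$, so we may mollify $\xi_{\varepsilon}$.
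\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{complexthm}}\label{proofsection}

\begin{proof}[Proof of Theorem \ref{complexthm}]
Let $\ell=b-a$ and $\psi(t)=\sin\big(\pi(t-a)/\ell\big)$, and set
$$ y(t)=\psi(t)\,e^{-i\alpha t}\,\eta(t)^*W. $$
Its real and imaginary parts are smooth curves in $\g$ that vanish at $a$ and $b$. Since $\frac{d}{dt}\eta(t)^*W=\eta(t)^*[U,W]$, we have
$$ \eta_*y=e^{-i\alpha t}\psi W, \qquad \eta_*\dot y=e^{-i\alpha t}(\dot\psi W+\psi Z). $$
Any real bilinear form $S$ satisfies $S(\real X,\real Y)+S(\imag X,\imag Y)=\real S(X,\overline{Y})$, and the right side is unchanged when $X$ and $Y$ are both multiplied by $e^{-i\alpha t}$. By \eqref{invariance}, the integrands of $Q(\real y)$ and $Q(\imag y)$ therefore add up to
$$ \lVert\dot\psi W+\psi Z\rVert^2+\real\Omega\big(\psi W,\dot\psi\overline{W}+\psi\overline{Z}\big)=\lVert W\rVert^2\dot\psi^2+k\,\psi\dot\psi+q\,\psi^2, $$
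where $k$ is a constant. The middle term integrates to zero, so
$$ Q(\real y)+Q(\imag y)=\frac{\ell}{2}\Big(\frac{\pi^2\lVert W\rVert^2}{\ell^2}+q\Big)<0. $$
One of the two summands is negative, and Lemma \ref{indexlemma} gives a conjugate time in $[a,b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{cutofflemma} we may assume $\xi\in C_c^{\infty}(0,R)$. Then $\xi(r)e^{i\theta}$ extends by zero to a smooth function on $M$ vanishing near $\partial M$, and we let $W$ be its skew-gradient. Because the flow of $U$ preserves $\mu$, we have $[U,\sgrad h]=\sgrad U(h)$ for every smooth $h$. Hence $Z=\sgrad(-i\zeta e^{i\theta})$. In the coordinates \eqref{chart} we have $\sgrad h=\varphi^{-1}(h_r\,\partial_{\theta}-h_{\theta}\,\partial_r)$, so
$$ W=\frac{e^{i\theta}}{\varphi}\big(-i\xi\,\partial_r+\xi'\,\partial_{\theta}\big), \qquad Z=-\frac{e^{i\theta}}{\varphi}\big(\zeta\,\partial_r+i\zeta'\,\partial_{\theta}\big). $$
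The two terms of $\langle Z,\overline{Z}\rangle$ that contain $g_{12}$ cancel, and we read off
$$ \langle Z,\overline{Z}\rangle=\frac{g_{11}\,\zeta^2+g_{22}\,(\zeta')^2}{\varphi^2}, \qquad \mu(W,\overline{Z})=\frac{(\xi\zeta)'}{\varphi}. $$
Insert these in \eqref{qdef}, with $d\mu=\varphi\,dr\,d\theta$, and integrate the last term by parts:
\begin{equation}\label{qequalsI}
q=2\pi\int_0^R\Big(\frac{E\zeta^2+G(\zeta')^2}{\varphi}+\omega\,(\xi\zeta)'\Big)\,dr=2\pi I(\xi).
\end{equation}
Thus $q<0$, and Theorem \ref{complexthm} applies.
\end{proof}

\begin{remark}
The computation uses \eqref{chart} only near the support of $W$. For $\xi\in C_c^{\infty}$ the criterion therefore holds on any annulus with such coordinates. This covers the rotationally symmetric flows discussed in \cite{Preston}, where $u$ may change sign.
\end{remark}

\section{Examples}\label{examplesection}

We first compare Theorem \ref{complexthm} with the M-criterion, and then check that its constant is sharp.

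\begin{example}
Take $\alpha=0$ and $W$ real, so that $Z=\nabla_UW-\nabla_WU$. We have $\omega\,\mu(W,Z)=dU^{\flat}(W,Z)=\langle\nabla_WU,Z\rangle-\langle\nabla_ZU,W\rangle$. Together with \eqref{divthm}, this gives
$$ q=(\nabla_UW,Z)-(\nabla_ZU,W)=-(\nabla_UZ+\nabla_ZU,W). $$
So in this case $q<0$ is exactly the M-criterion of \cite{Mis1996}, and $\pi\lVert W\rVert/\sqrt{-q}$ is the time scale that appears in \cite{TY}.
\end{example}

\begin{example}
For the rotation $U=\partial_{\theta}$ of the round sphere we have $R=\pi$, $\varphi=\sin r$, $E=1$, $G=\sin^2r$, and $\omega=2\cos r$. Take $\xi=\sin r$ and $\alpha=\tfrac12$. The field $W=\sgrad(e^{i\theta}\sin r)$ is smooth on the whole sphere, and \eqref{qequalsI} still holds because $\xi\zeta$ vanishes at the poles. We find
$$ I(\xi)=\frac23-\frac43=-\frac23, \qquad q=-\frac{4\pi}{3}, \qquad \lVert W\rVert^2=\frac{16\pi}{3}. $$
By Theorem \ref{complexthm}, every interval of positive times longer than $2\pi$ contains a conjugate time. The explicit Jacobi fields in \cite[Example 1]{Preston} show that the first conjugate time is exactly $2\pi$. Hence the constant $\pi$ in Theorem \ref{complexthm} cannot be lowered.
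\end{example}

\end{document}
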